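# Handle slides and arithmetic representations of mapping class groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Looijenga proved that if a branched $G$-cover of surfaces is trivial over two handles, then the $G$-equivariant diffeomorphisms act on homology through a finite-index subgroup of the centralizer of $G$ in the symplectic group. He also proved that one trivial handle rules out nonzero finite orbits. We give a short proof of both statements, by sliding one foot of a trivial handle. The same argument shows that one trivial handle already gives finite index when the base has genus at least three.

## 1. Introduction

Let $S$ be a closed connected oriented surface of genus at least 2, and let $G\subset \mathrm{Diff}^+(S)$ be a finite group. Let $\pi:S\to X=S/G$ be the quotient map and $B\subset X$ its set of branch points. Put $H=H_1(S;\mathbb Z)$, and let $\Gamma$ be the image of the homomorphism of $G$-centralizers
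$$\mathrm{Diff}^+(S)^G\longrightarrow \mathrm{Sp}(H)^G .$$
We say that $\pi$ has *$k$ trivial handles* if it is a trivial cover over some compact genus $k$ subsurface of $X\smallsetminus B$ with connected boundary.

**Theorem.**

- **(i)** *If $\pi$ has one trivial handle, then every nonzero element of $H$ has infinite $\Gamma$-orbit.*
- **(ii)** *If $\pi$ has two trivial handles, then $\Gamma$ has finite index in $\mathrm{Sp}(H)^G$.*
- **(iii)** *If $\pi$ has one trivial handle and $X$ has genus at least 3, then $\Gamma$ has finite index in $\mathrm{Sp}(H)^G$.*

### Previous results

Parts (i) and (ii) are the main theorem of Looijenga [L2, Theorem 1.1]. I know of no other proof of that theorem.

Arithmeticity was proved earlier for unbranched abelian covers by Looijenga [L1]. Grunewald, Larsen, Lubotzky and Malestein [GLLM] proved it, on each isotypic factor, for unbranched covers of a base of genus at least 3 that extend "redundantly" over a handlebody. Landesman, Litt and Sawin [LLS] determined the connected Zariski closure of $\Gamma$ when the genus of $X$ is large in terms of $G$. Boggi, Putman and Salter [BPS] gave a different criterion for the absence of finite orbits.

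With one trivial handle, Looijenga obtained arithmeticity of the projections of $\Gamma$ to the isotypic factors, apart from a list of exceptions. He left statement (iii) open in the final remark of [L2].

### What is new

The proof of (i) and (ii) in §§2–4 is new, and so is statement (iii), proved in §5.

The proof in [L2] treats one isotypic factor at a time. It first establishes arithmeticity on a hyperbolic submodule, with a case analysis in real rank one. It then enlarges this submodule by an induction through degenerate and nondegenerate submodules, and finally reassembles the factors with Margulis's normal subgroup theorem. It relies on Albert's classification, Wall's theorem and the structure theory of unitary groups over skew fields.

None of these steps is needed here. A single topological construction (Lemma 1) and a single commutator (Lemma 2) show that $\Gamma$ contains finite-index subgroups of two opposite unipotent radicals of the *whole* group $\mathrm{Sp}(H)^G$. This is done over $\mathbb ZG$, before any decomposition into factors. Part (i) is then elementary. For (ii) we use one deep result, the following general theorem on arithmetic groups, which [L2] also uses, in both its base case and its induction. No result of [L2] is used.

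**Theorem U** (Raghunathan [R], Venkataramana [V1], after Tits and Vaserstein). *Let $\mathbf D\subset \mathrm{GL}_n$ be a connected semisimple $\mathbb Q$-group that is almost simple over $\mathbb Q$ and has real rank at least 2. Let $\mathbf U^+$ and $\mathbf U^-$ be the unipotent radicals of two opposite proper parabolic $\mathbb Q$-subgroups. Then any finite-index subgroups of $\mathbf U^+(\mathbb Z)$ and $\mathbf U^-(\mathbb Z)$ together generate a finite-index subgroup of $\mathbf D(\mathbb Z)$.*

See [V2, §2] for the passage from minimal to arbitrary parabolic subgroups, and [V3, Theorem 1] for the formulation over $\mathbb Q$.

The strategy of finding opposite unipotent radicals in a monodromy group is that of [V2] and [GLLM]. Sliding the foot of a handle is a classical operation; see [Su]. A related sliding of arcs is used in [L2, §5] to produce embedded curves. The point here is that the slides themselves lift to all the Eichler transformations we need.

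## 2. Two unipotent groups

Let $R=\mathbb ZG$, with the anti-involution $r\mapsto\bar r$ given by $\bar g=g^{-1}$. The intersection form $x\cdot y$ on $H$ defines the usual pairing
$$\langle x,y\rangle=\sum_{g\in G}(x\cdot gy)\,g\in R .$$
It is $R$-linear in $x$, satisfies $\langle y,x\rangle=-\overline{\langle x,y\rangle}$, and is preserved by $\mathrm{Sp}(H)^G$. Call a pair $(a,b)$ in $H$, or in $H_{\mathbb R}=H\otimes\mathbb R$, *hyperbolic* if
$$\langle a,a\rangle=\langle b,b\rangle=0,\qquad \langle a,b\rangle=1 .$$

Fix a trivial handle. In it choose oriented simple closed curves $\alpha,\beta$ that cross once, positively. Lift them to curves $\tilde\alpha,\tilde\beta$ in one sheet over the handle, and let $a,b\in H$ be their classes. The $G$-translates of $\tilde\alpha\cup\tilde\beta$ are disjoint, so $(a,b)$ is hyperbolic. Hence $Ra$ and $Rb$ are free, and
$$H=Ra\oplus N\oplus Rb,\qquad N=\{x\in H:\langle x,a\rangle=\langle x,b\rangle=0\}.$$
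The projection to $N$ is $x\mapsto x-\langle x,b\rangle a+\langle x,a\rangle b$.

Let $U^+\subset \mathrm{Sp}(H)^G$ be the subgroup acting trivially on the successive quotients of
$$0\subset Ra\subset Ra\oplus N\subset H .$$
Define $U^-$ in the same way from the pair $(b,-a)$. This pair comes from the same handle and has the same $N$, so everything we prove for $U^+$ also holds for $U^-$.

An element $u\in U^+$ sends $b$ to $b+v+ra$ for some $v\in N$ and $r\in R$. The equations $\langle ux,ub\rangle=0$ for $x\in N$ show that $u$ is the Eichler transformation
$$E(v,r):\qquad a\mapsto a,\qquad b\mapsto b+v+ra,\qquad x\mapsto x-\langle x,v\rangle a\quad(x\in N). \tag{1}$$
This map preserves the pairing exactly when $\bar r-r=\langle v,v\rangle$. Evaluating on $b$ gives
$$E(v,r)\,E(w,s)=E\big(v+w,\ r+s-\langle w,v\rangle\big). \tag{2}$$

## 3. Sliding one foot of the handle

**Lemma 1.** *For every $v\in N$ there is an $r\in R$ with $E(v,r)\in\Gamma$.*

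*Proof.* **Cutting the handle.** Let $A$ be a thin open annulus around $\alpha$, and put $S_0=S\smallsetminus\pi^{-1}(A)$. The arc $\delta=\tilde\beta\cap S_0$ joins the two boundary circles of one removed annulus, and its translates do the same for the others. Since $S$ is connected, so is $S_0$.

Cap off $X\smallsetminus A$ with two closed discs $D_-,D_+$, and cap off $S_0$ with the discs $G\times D_\pm$. This gives a $G$-cover $\hat\pi:\hat S\to\hat X$ of closed surfaces, branched over $B$. Name the discs so that $\delta$ starts over $\partial D_-$ and ends at a point $\tilde q$ over some $q\in\partial D_+$.

The surface $S_0$ lies in both $S$ and $\hat S$. The exact sequences of the pairs $(S,S_0)$ and $(\hat S,S_0)$ give two facts.

- **(a)** The image of $H_1(S_0)$ in $H$ is $\{x: x\cdot ga=0\text{ for all }g\in G\}=Ra\oplus N$.
- **(b)** A cycle in $S_0$ that bounds in $\hat S$ is homologous in $S_0$ to a combination of boundary circles. Its class in $H$ therefore lies in $Ra$.

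By (a) and the connectedness of $S_0$, the class $v$ is represented by a smooth loop $\tilde\gamma$ in $S_0$ based at $\tilde q$. We may assume that its projection $\gamma$ avoids $B\cup D_-$. Neither loop need be simple.

**The slide.** Push the disc $D_+$ once around $\gamma$, as in [FM, §4.2.5]. That is, shrink a slightly larger disc towards $q$, carry it along $\gamma$, rotate it back into position and expand it again. By isotopy extension we get an isotopy $f_t$ of $\hat X$, with $f_0=\mathrm{id}$, such that:

- $f_t$ is the identity on a fixed neighbourhood of $B\cup D_-$;
- $f_t(q)$ traces out $\gamma$;
- $f_1$ is the identity near $D_+$.

Lift $f_t$ to an isotopy $\tilde f_t$ of $\hat S$ with $\tilde f_0=\mathrm{id}$. By uniqueness of path lifting, $\tilde f_t$ commutes with $G$ and is the identity near $\hat\pi^{-1}(B\cup D_-)$, and $\tilde f_t(\tilde q)$ traces out $\tilde\gamma$.

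Since $\tilde\gamma$ is closed, $\tilde f_1$ fixes $\tilde q$. So $\tilde f_1$ is the identity near the lift of $D_+$ containing $\tilde q$, and by equivariance near every lift of $D_+$. Thus $\tilde f_1$ preserves $S_0$, and its restriction to $S_0$ extends by the identity on $\pi^{-1}(A)$ to an element $F\in\mathrm{Diff}^+(S)^G$.

**The action on homology.** Clearly $F_*a=a$. If $z$ is a cycle in $S_0$, then $Fz-z$ bounds in $\hat S$, because $\tilde f_1$ is isotopic to the identity. So (a) and (b) give
$$F_*x-x\in Ra\qquad(x\in N).$$
The class $F_*b-b$ is represented by the cycle $F\delta-\delta$ in $S_0$. During the homotopy $\tilde f_t\circ\delta$, the initial point stays fixed and the end point traces out $\tilde\gamma$. Hence $F\delta-\delta-\tilde\gamma$ bounds in $\hat S$, and (b) gives
$$F_*b-b-v\in Ra .$$
So $F_*\in U^+$, and $F_*=E(v,r)$ for some $r$. ∎

**Proof of (i).** Let $x\in H$ have finite orbit. Every unipotent $u\in\Gamma$ fixes $x$, because $n\mapsto u^nx$ is a polynomial map with finitely many values.

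The Dehn twists about $\alpha$ and $\beta$ lift to $G$-equivariant multitwists. These act by the unipotent maps $y\mapsto y\pm\langle y,a\rangle a$ and $y\mapsto y\pm\langle y,b\rangle b$, so $x\in N$. Lemma 1 and (1) now give $\langle x,v\rangle=0$ for all $v\in N$. Thus $x$ is orthogonal to all of $H$, and $x=0$. ∎

## 4. Finite index

In this section we assume
$$N_{\mathbb R}\text{ contains a hyperbolic pair }(a',b'). \tag{$*$}$$
This holds in the situation of (ii). Indeed, the genus two subsurface contains two disjoint trivial handles. Take $(a,b)$ from the first and $(a',b')$ from the second.

**Lemma 2.** *Under $(*)$, the group $\Gamma\cap U^\pm$ has finite index in $U^\pm$.*

*Proof.* By (2), the map $E(v,r)\mapsto v$ is a homomorphism $U^+\to N$. Its kernel is the additive group $R_+=\{r\in R:\bar r=r\}$, embedded by $r\mapsto E(0,r)$. By Lemma 1, $\Gamma\cap U^+$ maps onto $N$. So it suffices to show that
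$$J=\{r\in R_+:E(0,r)\in\Gamma\}$$
has finite index in $R_+$. By (2),
$$[E(v,r),E(w,s)]=E\big(0,\ \langle v,w\rangle+\overline{\langle v,w\rangle}\big).$$
Hence $J$ contains $\langle v,w\rangle+\overline{\langle v,w\rangle}$ for all $v,w\in N$. By bilinearity, the real span of $J$ contains this expression for all $v,w\in N_{\mathbb R}$. For $r\in R_+$, the choice $v=ra'$, $w=b'$ gives $2r$. So $J$ has full rank in $R_+$. ∎

**Proposition 3.** *Under $(*)$, the group $\Gamma$ has finite index in $\mathrm{Sp}(H)^G$.*

*Proof.* We split the centralizer of $G$ into $\mathbb Q$-simple factors and check the hypotheses of Theorem U for each. Integral points are always taken with respect to the lattice $H$.

**Step 1: the factors.** Write $H_{\mathbb C}=\bigoplus_\rho V_\rho\otimes M_\rho$, where $V_\rho$ runs over the irreducible complex representations of $G$. The intersection form puts $M_\rho$ and $M_{\bar\rho}$ in duality. By Schur's lemma, $\mathrm{Sp}(H_{\mathbb C})^G$ is a direct product with one factor for each set $\{\rho,\bar\rho\}$:

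- $\mathrm{GL}(M_\rho)$, if $\rho\not\cong\bar\rho$;
- $\mathrm{Sp}(M_\rho)$, if $V_\rho$ has a nonzero invariant symmetric form;
- $\mathrm O(M_\rho)$, if $V_\rho$ has a nonzero invariant alternating form.

The vectors $a,b,a',b'$ span a free $\mathbb RG$-module of rank 4, so $\dim M_\rho\ge4\dim V_\rho$. In the last case $\dim V_\rho$ is even, so $\dim M_\rho\ge8$.

Put $d_\rho(u)=\det(u|M_\rho)$, and let $\mathbf D$ be the common kernel of the $d_\rho$. It is the product of the corresponding groups $\mathrm{SL}(M_\rho)$, $\mathrm{Sp}(M_\rho)$ and $\mathrm{SO}(M_\rho)$. These are connected, and the dimension bounds make them almost simple.

The group $\mathrm{Aut}(\mathbb C)$ permutes these factors as it permutes the representations $\rho$. Collecting them into orbits gives
$$\mathbf D=\mathbf D_1\times\dots\times\mathbf D_m ,$$
where each $\mathbf D_i$ is defined over $\mathbb Q$ and almost simple over $\mathbb Q$. Let $e_i\in|G|^{-1}R$ be the central idempotent of the $i$-th orbit. The $i$-th component of $u\in\mathbf D$ is then $1+e_i(u-1)$.

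**Step 2: $\prod_i\mathbf D_i(\mathbb Z)$ has finite index in $\mathrm{Sp}(H)^G$.** Let $u\in\mathrm{Sp}(H)^G$. The numbers $d_\rho(u)$ are products of eigenvalues of $u$, hence algebraic integers, and $\mathrm{Aut}(\mathbb C)$ permutes them. Since $M_{\bar\rho}$ is both conjugate and dual to $M_\rho$,
$$|d_\rho(u)|^2=d_\rho(u)\,d_{\bar\rho}(u)=1 .$$
So the polynomial $\prod_\rho(t-d_\rho(u))$ has integer coefficients, bounded independently of $u$. Hence the $d_\rho$ take finitely many values on $\mathrm{Sp}(H)^G$, and $\mathbf D(\mathbb Z)$ has finite index in it. Moreover, if $u\in\mathbf D(\mathbb Z)$ and $u\equiv1 \bmod |G|$, then all the components $1+e_i(u-1)$ are integral. This proves the claim.

**Step 3: $\Gamma\cap\mathbf D_i(\mathbb Z)$ has finite index in $\mathbf D_i(\mathbb Z)$.** Let one copy of $\mathrm{SL}_2$ act in the standard way on each of the planes with basis $(ga,gb)$, $g\in G$, and trivially on the orthogonal complement of their sum. Let a second copy act likewise on the planes with basis $(ga',gb')$. These actions are symplectic, and they commute with each other and with $G$. Since $\mathrm{SL}_2$ has no nontrivial characters, we get a homomorphism
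$$\mathrm{SL}_2\times\mathrm{SL}_2\to\mathbf D$$
over $\mathbb R$. Its $i$-th component is injective, because $e_i\mathbb RG\ne0$. So $\mathbf D_i$ has real rank at least 2.

The diagonal torus $\lambda(t)$ of the first copy is defined over $\mathbb Q$. It acts on the spans of $Ra$, $N$, $Rb$ with weights $1,0,-1$. Its $i$-th component is a nontrivial $\mathbb Q$-cocharacter of the semisimple group $\mathbf D_i$. It therefore defines two opposite proper parabolic $\mathbb Q$-subgroups of $\mathbf D_i$ (see [Sp, §§13.4, 15.1]), with unipotent radicals
$$\mathbf U_i^\pm=\Big\{u\in\mathbf D_i:\ \lim_{t\to0}\lambda(t)^{\pm1}\,u\,\lambda(t)^{\mp1}=1\Big\}.$$
The limit condition says that $u-1$ strictly raises, respectively strictly lowers, weights. Hence $\mathbf U_i^\pm(\mathbb Z)\subset U^\pm$. By Lemma 2, $\Gamma$ contains a finite-index subgroup of each of $\mathbf U_i^+(\mathbb Z)$ and $\mathbf U_i^-(\mathbb Z)$. Theorem U now proves the claim.

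By Steps 2 and 3, the subgroup $\prod_i(\Gamma\cap\mathbf D_i(\mathbb Z))$ of $\Gamma$ has finite index in $\mathrm{Sp}(H)^G$. ∎

This proves (ii), and completes the proof of Looijenga's theorem.

## 5. One handle suffices in genus at least three

The second handle was used only to supply a hyperbolic pair over $\mathbb R$. When $X$ has genus at least 3, holomorphic differentials supply one instead.

We use the following consequence of the Chevalley–Weil formula [CW] (see [C] for a modern account), whose ramification terms are nonnegative. *If $G$ acts faithfully and holomorphically on a compact connected Riemann surface with quotient of genus $k$, then each irreducible representation $V_\rho$ occurs in the space of holomorphic 1-forms with multiplicity at least $(k-1)\dim V_\rho$.*

**Proof of (iii).** By Proposition 3, it suffices to verify $(*)$. Keep the notation of Lemma 1.

The group $H_1(S_0)$ maps onto $H_1(\hat S)$. By (a), it also maps onto $(Ra\oplus N)/Ra\cong N$. Both maps are $G$-equivariant and preserve intersection numbers, and both targets are nondegenerate. So both targets are the quotient of $H_1(S_0)$ by its radical. It therefore suffices to find a hyperbolic pair in $H_1(\hat S;\mathbb R)$.

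Give $\hat S$ the complex structure of a $G$-invariant Riemannian metric. The quotient $\hat X$ has genus at least 2, so the space of holomorphic 1-forms on $\hat S$ contains the regular representation of $G$. This space carries the invariant inner product $\frac i2\int\omega\wedge\overline{\omega'}$. Isomorphic unitary representations are unitarily isomorphic, so there is a holomorphic form $\omega$ whose $G$-translates are orthonormal. Thus, for all $g\in G$,
$$\frac i2\int\omega\wedge g^*\bar\omega=\begin{cases}1&g=1,\\0&g\ne1,\end{cases}\qquad\qquad \int\omega\wedge g^*\omega=0 .$$
Write $\omega=\xi+i\eta$ with $\xi,\eta$ real. Taking real and imaginary parts gives
$$\int\xi\wedge g^*\xi=\int\eta\wedge g^*\eta=0,\qquad\qquad \int\xi\wedge g^*\eta=\begin{cases}1&g=1,\\0&g\ne1.\end{cases}$$
So the Poincaré duals of $\xi$ and $\eta$ form a hyperbolic pair. ∎
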